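\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{algorithm,algpseudocode}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Strategyproof Matching with Contracts and Indifferences:\\ Substitutes Conditions for Pareto-Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study many-to-one matching with contracts when both doctors and hospitals may be indifferent between alternatives. Under strict preferences, substitutability and the law of aggregate demand yield a stable mechanism that is group strategyproof for the doctors. Under indifferences, the most general known strategyproof Pareto-stable mechanism needs a stronger assumption, gross substitutes, and does not treat contracts. We give one mechanism for both kinds of hospital. If the choice correspondences of the hospitals are substitutable and obey the law of aggregate demand, it runs in polynomial time, is group strategyproof, and returns a weakly stable matching at which no Pareto improvement, in terms of the hospitals' revealed preferences, can benefit a doctor. If the hospitals have gross substitutes valuations, the matching is Pareto-stable. We also prove a converse: for any monotone valuation that violates gross substitutes, adding independent seats yields a market with no Pareto-stable matching.
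\end{abstract}

\section{Introduction}
\label{sec:intro}

The deferred acceptance (DA) algorithm of Gale and Shapley~\cite{GS} computes a stable matching, and no coalition of proposers can all gain by lying to it~\cite{DF}. Hatfield and Milgrom~\cite{HM} extended DA to matching with contracts, in which a doctor and a hospital can be matched on several different terms. They identified two conditions on the choices of the hospitals, \emph{substitutability} and the \emph{law of aggregate demand}, which together we call the HM conditions. Under these conditions DA is stable and group strategyproof for the doctors~\cite{HM,HK09}. Without contracts, the conditions are also necessary in a maximal-domain sense~\cite{HM,HK08}. All of these results assume strict preferences.

When ties are allowed, one can break them in advance and run DA. The result is weakly stable, but it may be possible to make a doctor better off at no cost to any doctor or hospital. Sotomayor~\cite{Sot} proposed asking for \emph{Pareto-stability}, that is, weak stability together with Pareto-optimality for both sides. Erdil and Ergin~\cite{EE17} compute a Pareto-stable matching by applying Pareto improvements to the output of DA. Domani\c{c}, Lam, and Plaxton~\cite{DLP1} show that this approach can be manipulated. They give a strategyproof Pareto-stable mechanism for stable marriage, and for college admissions with ``minimally responsive'' colleges. In a second paper they prove group strategyproofness~\cite{DLP2}.

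The closest work to ours is that of Kawase and Sato~\cite{KS}. They obtain a group strategyproof Pareto-stable mechanism, for markets without contracts, when each hospital's order over sets of doctors is represented by a gross substitutes (GS) valuation in the sense of Kelso and Crawford~\cite{KC}. This assumption concerns all comparisons between sets, and not only the sets that a hospital would choose. They show that their procedure can lose stability when only the choices are well behaved. Bando, Imamura, and Kawase~\cite{BIK} formulate the HM conditions for choice correspondences, and use them to study the stable matchings that are best for students with strict preferences. That goal cannot be met by a strategyproof mechanism~\cite{EE08}.

These results leave two questions. What efficiency can a strategyproof stable mechanism deliver under the HM conditions alone? And is GS needed for Pareto-stability, or only for the known proofs?

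Theorem~\ref{thm:main} addresses the first question, for matching with contracts and arbitrary ties on both sides. Each hospital may be described either by an HM choice correspondence or by a GS valuation. A hospital of the first kind counts as weakly better off when it would choose its new contracts from the old and the new together. Our mechanism is group strategyproof and weakly stable, and no Pareto improvement of its output benefits a doctor or a hospital of the second kind. Moreover, every such improvement is weakly stable, so the doctors fare exactly as they do in some Pareto-stable matching. When all hospitals have valuations, the output is itself Pareto-stable. This recovers the stability, efficiency, and incentive guarantees of~\cite{DLP1,DLP2,KS} and extends them to contracts. The HM domain is strictly larger than the GS domain: Appendix~\ref{app:example} gives an HM choice function that no GS valuation induces. We also obtain Pareto-optimality for all responsive preferences, not just the minimal ones.

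Theorem~\ref{thm:converse} addresses the second question. Suppose that hospitals are assembled additively from single seats and from a given class of monotone valuations. Then a strategyproof Pareto-stable mechanism exists if and only if every valuation in the class is GS. Otherwise even Pareto-stable matchings can fail to exist. The hospitals in our counterexample can be taken to satisfy the HM conditions, so those conditions do not suffice once arbitrary complete preferences are used to judge efficiency.

Two limitations should be stated plainly. First, for hospitals given by choice correspondences, our guarantee falls short of full Pareto-optimality: moving doctors between contracts that they regard as equivalent may still benefit such a hospital. We can remove this gap if doctors are unable to invent ties (Corollary~\ref{cor:ties}), but not in general. Second, for hospitals given by valuations, our running time is pseudo-polynomial, whereas that of~\cite{KS} is strongly polynomial.

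Our mechanism is ordinary DA, run on many copies of each contract that differ in an artificial salary. Salary adjustment processes go back to~\cite{KC}, and artificial money is the main analytical tool of~\cite{DLP2,KS}. Letting an agent propose repeatedly with improved standing is familiar from Kir\'aly~\cite{Kir}. Our construction differs in that a hospital given by a correspondence never trades quality for money. It uses salaries only to break ties, so it needs no valuation. Salaries then require a cap, at which doctors are rationed as in Dr\`eze~\cite{Dre}. Each doctor also has her own salary floor, and the key step is to show that she always ends up well above it.

Section~\ref{sec:buyers} studies how the demand of a hospital responds to prices. Section~\ref{sec:da} defines DA with salaries and proves the bound just mentioned. Section~\ref{sec:mcw} presents the mechanism and Theorem~\ref{thm:main}, and Section~\ref{sec:converse} presents Theorem~\ref{thm:converse}.

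\section{Buyers and Prices}
\label{sec:buyers}

This section introduces a notion of ``buyer'' that covers both kinds of hospital. Section~\ref{sec:change} describes the effect of a change in prices. Section~\ref{sec:revealed} shows that a buyer must pay at least as much for a set that it is revealed to prefer. Throughout, $E$ is a finite set.

A \emph{choice function} $c$ maps each $S\subseteq E$ to a subset of $S$. We call $c$ \emph{HM} if, whenever $S\subseteq S'$, we have $c(S')\cap S\subseteq c(S)$ (substitutability) and $|c(S)|\le|c(S')|$ (the law of aggregate demand).

\begin{lemma}
\label{lem:basic}
Let $c$ be an HM choice function. (1) If $c(S')\subseteq S\subseteq S'$, then $c(S)=c(S')$. (2) If $x\notin S$, then $c(S+x)$ is $c(S)$, $c(S)+x$, or $c(S)+x-z$ for some $z\in c(S)$.
\end{lemma}

\begin{proof}
For (1), we have $c(S')\subseteq c(S)$ and $|c(S)|\le|c(S')|$. For (2), we have $c(S+x)-x\subseteq c(S)$ and $|c(S+x)|\ge|c(S)|$.
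\end{proof}

For a price vector $p\in\mathbb{R}^E$, let $p(Z)$ denote $\sum_{x\in Z}p_x$. We call $p$ \emph{generic} if $p(Z)-p(Z')\notin\Z$ for all distinct $Z,Z'\subseteq E$. A \emph{buyer} specifies, for each $S\subseteq E$, a function $f_S\colon 2^S\to\Z\cup\{-\infty\}$ that is not identically $-\infty$. For generic $p$, its \emph{demand} $D_p(S)$ is the unique $Z\subseteq S$ that maximizes $f_S(Z)-p(Z)$. The buyer is \emph{HM} if $D_p$ is an HM choice function for every generic $p$. We use two kinds of buyer.

A \emph{choice correspondence} $C$ maps each $S\subseteq E$ to a nonempty family of subsets of $S$. We view $C$ as the buyer for which $f_S$ is $0$ on $C(S)$ and $-\infty$ elsewhere. Thus $D_p(S)$ is the cheapest member of $C(S)$. For such a buyer, being HM is the same as satisfying path independence and the law of aggregate demand as defined in~\cite{BIK}. If $C$ is single-valued, it is the usual condition.

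A \emph{valuation} is a function $v\colon 2^E\to\Z\cup\{-\infty\}$ with $v(\emptyset)=0$. We view $v$ as the buyer for which $f_S$ is the restriction of $v$ to $2^S$. We use the following known facts~\cite{HM,MY}: $v$ is GS if and only if $D_p$ is substitutable for every generic $p$, and in that case every $D_p$ also obeys the law of aggregate demand. So $v$ is GS if and only if it is an HM buyer.

\subsection{Changing the Prices}
\label{sec:change}

\begin{lemma}
\label{lem:one}
Consider an HM buyer, a set $S$, and generic vectors $p$ and $q$ that agree except that $q_x<p_x$. Let $Z=D_p(S)$ and $Z'=D_q(S)$. If $Z'\neq Z$, then $x\notin Z$ and one of the following holds:
(1) $Z'=Z+x$, and some integer lies between $q_x$ and $p_x$;
(2) $Z'=Z+x-z$ for some $z\in Z$, and some integer lies between $q_x-p_z$ and $p_x-p_z$.
\end{lemma}

\begin{proof}
Lowering the price of $x$ benefits all sets containing $x$ equally and leaves the others unaffected. So $Z'\ne Z$ implies $x\in Z'\setminus Z$. By Lemma~\ref{lem:basic}(1), $Z=D_p(S-x)=D_q(S-x)$. Lemma~\ref{lem:basic}(2), applied to $D_q$, now gives one of the two forms for $Z'$. The required integer is $f_S(Z')-f_S(Z)$, since $Z$ is optimal at $p$ and $Z'$ is optimal at $q$.
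\end{proof}

\begin{lemma}
\label{lem:cell}
Consider an HM buyer, a set $S$, and generic vectors $p$ and $q$. Assume that $\lfloor p_x\rfloor=\lfloor q_x\rfloor$ and $\lfloor p_x-p_z\rfloor=\lfloor q_x-q_z\rfloor$ for all distinct $x,z\in S$. Then $D_p(S)=D_q(S)$.
\end{lemma}

\begin{proof}
Let $K$ be the set of vectors $r$ for which each $r_x$ and each $r_x-r_z$, for distinct $x,z\in S$, lies strictly between the same consecutive integers as it does for $p$. The set $K$ is open and convex, and it contains $p$ and $q$. By Lemma~\ref{lem:one}, two generic vectors of $K$ that differ in one coordinate yield the same demand from $S$.

Choose points $p=r^0,r^1,\dots,r^k=q$ on the segment from $p$ to $q$, with $k\ge2$, so that the axis-parallel box spanned by any two consecutive points lies in $K$. For almost every small perturbation of $r^1,\dots,r^{k-1}$, the boxes remain in $K$ and all of their corners are generic. The demand is then constant along the edges of the boxes, which connect $p$ to $q$.
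\end{proof}

\subsection{Revealed Preference}
\label{sec:revealed}

Fix an HM choice correspondence $C$. If $Z\in C(S)$, then $Z=D_p(S)$ for any generic $p$ that is negative on $Z$ and positive elsewhere. We write $Z'\trianglerighteq Z$ if $Z'=Z$ or $Z'\in C(Z\cup Z')$. For choice functions, this is the order of Blair~\cite{Bla}. If $C$ arises from maximizing a weak order over sets, then $Z'\trianglerighteq Z$ implies that $Z'$ is weakly preferred to $Z$.

\begin{lemma}
\label{lem:transfer}
Let $Z\in C(S)$ and $Z'\trianglerighteq Z$. Then $Z'\in C(S')$ for every $S'$ such that $Z'\subseteq S'\subseteq S\cup Z'$.
\end{lemma}

\begin{proof}
Choose a generic $p$ that is negative on $Z'$ and positive elsewhere, and such that each price outside $Z\cup Z'$ exceeds $\sum_{x\in Z\cup Z'}|p_x|$. Any set with an element outside $Z\cup Z'$ costs more than $Z$, so $D_p(S)\subseteq Z\cup Z'$. By substitutability, $D_p(S\cup Z')\subseteq Z\cup Z'$.

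We claim that $D_p(S\cup Z')=Z'$. If $Z'=Z$, this holds by the choice of signs. Otherwise $Z'\in C(Z\cup Z')$, and Lemma~\ref{lem:basic}(1) gives $D_p(S\cup Z')=D_p(Z\cup Z')=Z'$. Another application of Lemma~\ref{lem:basic}(1) gives $D_p(S')=Z'$.
\end{proof}

It follows that $\trianglerighteq$ is transitive. Indeed, if $Z''\trianglerighteq Z'$ and $Z'\in C(Z\cup Z')$, then Lemma~\ref{lem:transfer} with $S=Z\cup Z'$ gives $Z''\in C(Z\cup Z'')$.

\begin{lemma}
\label{lem:spend}
Let $p$ be generic, and assume that each price outside $S$ is positive and exceeds all prices in $S$. If $Z=D_p(S)$ and $Z'\trianglerighteq Z$, then $p(Z')\ge p(Z)$.
\end{lemma}

\begin{proof}
Let $U=D_p(S\cup Z')$. By Lemma~\ref{lem:transfer}, $Z'\in C(S\cup Z')$, and hence $p(Z')\ge p(U)$. By substitutability, $U\setminus Z$ is disjoint from $S$. By the law of aggregate demand, $|U\setminus Z|\ge|Z\setminus U|$. The assumption on $p$ therefore gives $p(U)\ge p(Z)$.
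\end{proof}

\section{Deferred Acceptance with Salaries}
\label{sec:da}

Section~\ref{sec:strict} recalls the properties of DA for strict preferences. Section~\ref{sec:offers} turns a market with ties into a strict market by attaching salaries to contracts. Section~\ref{sec:floor} proves that every doctor is paid well above her floor. The doctors are numbered $1,\dots,n$.

\subsection{Strict Lists}
\label{sec:strict}

Consider a finite set of \emph{offers}, each belonging to one doctor, and an HM choice function $c$ on the offers. An offer is \emph{safe} if $c$ selects it from every set that contains it. Each doctor has a \emph{list}, which is a strict ranking of some of her offers that includes a safe one. An \emph{assignment} $W$ gives each doctor $d$ an offer $W(d)$ from her list. Let $A(W)$ contain, for each $d$, the offer $W(d)$ and all offers that precede it on her list. We call $W$ \emph{stable} if $c(A(W))=W$.

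DA maintains a set $A$ of offers, initially empty, and lets the doctors enter one at a time. As long as some doctor who has entered has no offer in $c(A)$, she adds to $A$ the first offer on her list that is not yet in $A$. By Lemma~\ref{lem:basic}(2) and induction, at most one such doctor exists at any time, and $c(A)$ consists of the latest offers of the other doctors who have entered. No doctor goes past a safe offer. So DA ends with a stable assignment $W$, and with $A=A(W)$.

The next lemma is known~\cite{HM,HK09,HKom}. We include a proof, in the style of the blocking lemma~\cite{GSo}, because our $c$ may select several offers of one doctor.

\begin{lemma}
\label{lem:da}
Let $W$ be the output of DA. (1) For every stable assignment $W'$, we have $A(W)\subseteq A(W')$. (2) No nonempty set $G$ of doctors can change their lists so that the new output $W'$ gives each $d\in G$ an offer that precedes $W(d)$ on her original list.
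\end{lemma}

\begin{proof}
For (1), we show that $A\subseteq A(W')$ throughout the run. The first offer of each doctor lies in $A(W')$. An offer rejected from $A\subseteq A(W')$ is also rejected from $A(W')$, so it is not in $W'$, and the next offer of its doctor lies in $A(W')$.

For (2), assume that $G$ exists, and let $A'$ be the final set of offers in the run with the changed lists. Let $G^+\supseteq G$ be the set of all $d$ for whom $W'(d)$ precedes $W(d)$ on her original list. In the original run, each $W'(d)$ with $d\in G^+$ is offered and rejected. Consider the moment just after the last rejection in that run of an offer of a doctor in $G^+$. Let $A$ be the set of offers at that moment, and let $k$ be the number of doctors who have entered. Then $|c(A)|=k-1$, and the one doctor with no offer in $c(A)$ is in $G^+$.

Let $F$ consist of the offers $W'(d)$ for $d\in G^+$, together with the offers in $A$ of the doctors outside $G^+$. We have $F\subseteq A$. A doctor outside $G^+$ keeps her list and goes at least as far down it in the second run, so $F\subseteq A'$. By substitutability, $c(F)$ contains both $c(A')\cap F$ and $c(A)\cap F$. It therefore contains an offer of each doctor in $G^+$ and of each other doctor who has entered. Hence $|c(F)|\ge k>|c(A)|$, contradicting the law of aggregate demand.
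\end{proof}

\subsection{Offers and Salaries}
\label{sec:offers}

Let $X=\{x_1,\dots,x_m\}$ be a set of contracts, each naming one doctor and one hospital. Each hospital $h$ is an HM buyer on its own set $X_h$ of contracts. For $Y\subseteq X$, we write $Y_h$ for $Y\cap X_h$. Each doctor $d$ has a weak order $\succeq_d$ on her contracts, whose indifference classes we call \emph{tiers}. One of her contracts is a \emph{null contract} $\varnothing_d$. The null contracts belong to a fictitious hospital $h_0$ with the correspondence $C(S)=2^S$. This buyer demands exactly the available contracts of negative price, so it is HM.

Fix a positive integer $T$, the \emph{cap}, and define
\[
\delta=\frac{1}{20n^2m},\qquad \ell_d=-5nd\,\delta,\qquad \eps_{x_i}=2^{-i}\delta .
\]
We call $\ell_d$ the \emph{floor} of doctor $d$. Note that $-1/(4m)\le\ell_d<0$ and $2n\delta\le 1/10$. An \emph{offer} of $d$ is a pair $(x,s)$, where $x$ is one of her contracts and the \emph{salary} $s$ is a multiple of $\delta$ in $[\ell_d,T]$.

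For a set $A$ of offers, let $S(A)$ be the set of contracts that appear in $A$. The \emph{base} of $x\in S(A)$ is the lowest salary with which it appears, and the base of any other contract is $T+\delta$. Let $p^A_x$ be the base of $x$ plus $\eps_x$. The vector $p^A$ is generic, because $1/\delta$ is an integer and a nonempty signed sum of distinct numbers $\eps_x$ is not a multiple of $\delta$. We define $c(A)$ as follows: each hospital $h$ takes its demand from $S(A)_h$ at the prices $p^A$, and each demanded contract is paired with its base.

\begin{lemma}
\label{lem:extend}
The choice function $c$ is HM, and each offer $(\varnothing_d,\ell_d)$ is safe.
\end{lemma}

\begin{proof}
It is enough to show that adding one offer $o=(x,s)$ to $A$ gives $c(A+o)-o\subseteq c(A)$ and $|c(A+o)|\ge|c(A)|$. Only the hospital of $x$ is affected. If $x\notin S(A)$, then the demand from $S(A)$ does not depend on the price of $x$, and we apply Lemma~\ref{lem:basic}(2) at the new prices. If $x\in S(A)$ has base at most $s$, nothing changes. Otherwise the price of $x$ falls, and by Lemma~\ref{lem:one} there are two cases. If the demand is unchanged, then at most the old offer of $x$ is replaced by $o$. If it changes, then $o$ is gained and at most one other offer is lost.

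Finally, $(\varnothing_d,\ell_d)$ is the cheapest offer of $\varnothing_d$, and its price is negative.
\end{proof}

The \emph{standard list} of a doctor contains all of her offers. They are sorted by tier, best first; within a tier, by decreasing salary; and within a salary, by increasing contract index. Suppose that $d$ uses her standard list and that $W(d)=(y,s)$. Then her contracts have the following bases in $A(W)$.
\begin{itemize}
\item[(B1)] If $x\succ_d y$, then $x$ appears, with base $\ell_d$.
\item[(B2)] If $x$ is in the tier of $y$, its base is $s$ when its index is at most that of $y$, and $s+\delta$ otherwise. It appears unless this base is $T+\delta$.
\item[(B3)] If $y\succ_d x$, then $x$ does not appear.
\end{itemize}

\subsection{Distance from the Floor}
\label{sec:floor}

\begin{lemma}
\label{lem:floor}
Let $W$ be the output of DA on the standard lists, and let $W(d)=(y,s)$. Then $s\ge\ell_d+2n\delta$.
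\end{lemma}

\begin{proof}
We first remove the other contracts of $d$. Give her a short list, consisting of the offers of $y$ in order of decreasing salary, followed by $(\varnothing_d,\ell_d)$ if $y\ne\varnothing_d$. Let $W^\circ$ be the resulting output. By Lemma~\ref{lem:da}(2), with the short list as the original one, $W^\circ(d)=(y,s')$ for some $s'\ge s$. By the same lemma with the standard list as the original one, $s'=s$. From now on $d$ uses the short list, so $y$ is her only contract in $A(W^\circ)$.

Assume that $s<\ell_d+2n\delta$. For each doctor $e$, let $s_e$ be her salary in $W^\circ$, and let $t_e\in[-1/2,1/2)$ be congruent to $s_e$ modulo $1$. Thus $t_d=s$. Call doctors $e$ and $e'$ adjacent if $|t_e-t_{e'}|\le2\delta$, and let $G$ be the connected component of $d$. Let $a$ and $b$ be the smallest and largest values of $t_e$ over $G$, and let $J=[a,b+2\delta]$. Since $a$ and $b$ are within $2(n-1)\delta$ of $s$, we have
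\[
J\subseteq(\ell_d-2n\delta,\ \ell_d+4n\delta)\subseteq(-1/2,0).
\]
The floors are $5n\delta$ apart, so $J+\Z$ contains neither $0$ nor any floor other than $\ell_d$. For $e\notin G$ we have $t_e\notin[a-2\delta,b+2\delta]$, so $J+\Z$ contains neither $s_e$ nor $s_e+\delta$. For $e\in G$ we have $t_e+2\delta<0$, and so $s_e+2\delta<T$ because $T$ is an integer.

Let $W^+$ be obtained from $W^\circ$ by raising the salary of each doctor in $G$ by $\delta$. By (B1)--(B3), the same contracts appear in $A(W^+)$ as in $A(W^\circ)$. They are of two types.
\begin{itemize}
\item A \emph{moving} contract is one in the current tier of some $e\in G$. Its base rises by $\delta$ and stays in the interval $[s_e,s_e+2\delta]$, which is contained in $J+\Z$.
\item Every other contract keeps its base. That base is a floor $\ell_e$ with $e\ne d$, or it is $s_e$ or $s_e+\delta$ with $e\notin G$. So it lies outside $J+\Z$.
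\end{itemize}
All bases, and the endpoints of $J$, are multiples of $\delta$. Thus $0$ and the bases of the second type are at distance at least $\delta$ from $J+\Z$. Each $\eps_x$ lies in $(0,\delta)$. Consequently, as the moving prices rise together, no price and no difference of two prices crosses an integer. By Lemma~\ref{lem:cell}, every hospital demands the same contracts as before.

Hence $W^+$ is stable. Since $W^+(d)$ precedes $W^\circ(d)$, this contradicts Lemma~\ref{lem:da}(1).
\end{proof}

\section{Matching with Contracts and Indifferences}
\label{sec:mcw}

An instance of \emph{matching with contracts and weak preferences (MCW)} consists of doctors, hospitals, and contracts as in Section~\ref{sec:offers}. The null contract of a doctor represents being unmatched, and it may be tied with other contracts. A \emph{matching} $Y$ contains exactly one contract $y_d$ of each doctor $d$.

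Each hospital $h$ has a choice correspondence $C_h$ and a preorder $\succeq_h$ on the subsets of $X_h$, given in one of two ways. For a \emph{choice hospital}, $C_h$ is given, and $\succeq_h$ is the relation $\trianglerighteq$ of Section~\ref{sec:revealed}. For a \emph{valuation hospital}, a valuation $v_h$ is given, $\succeq_h$ is the order that it represents, and $C_h(S)$ consists of the subsets of $S$ of maximum value. In this section we assume that the correspondence of each choice hospital is HM and that each valuation is GS. The fictitious hospital $h_0$ is a choice hospital that is indifferent between all sets.

A matching $Y$ is \emph{weakly stable} if $y_d\succeq_d\varnothing_d$ for every doctor $d$, and the following holds for every hospital $h$: if each contract in $B\subseteq X_h$ is strictly preferred by its doctor to her contract in $Y$, then $Y_h\in C_h(Y_h\cup B)$. The case $B=\emptyset$ expresses individual rationality for $h$.

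We write $Y'\succeq Y$ if $y'_d\succeq_d y_d$ for all $d$ and $Y'_h\succeq_h Y_h$ for all $h$. A matching $Y$ is \emph{Pareto-optimal} if $Y'\succeq Y$ implies $Y\succeq Y'$, and it is \emph{Pareto-stable} if it is also weakly stable.

A \emph{mechanism} maps the weak orders reported by the doctors to a matching; the data of the hospitals are fixed. It is \emph{group strategyproof} if no nonempty set of doctors can misreport so that each of them receives a strictly better contract.

\subsection{Algorithm}

The mechanism is Algorithm~\ref{alg:main}. The numbering of the doctors and of the contracts is fixed before the doctors report. The salaries are discarded at the end, and no money changes hands.

\begin{algorithm}[htb]
\caption{}
\label{alg:main}
\begin{algorithmic}[1]
\State Let $V$ be the largest value taken by any valuation $v_h$, or $0$ if there is none.
\State Construct the offers and the choice function $c$ of Section~\ref{sec:offers}, with cap $T=V+1$.
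\State Construct the standard list of each doctor from her reported weak order.
\State Run DA, obtaining the offer $W(d)=(y_d,s_d)$ for each doctor $d$.
\State Output $Y=\{y_1,\dots,y_n\}$.
\end{algorithmic}
\end{algorithm}

In the rest of this section, $Y$ is the output, $S=S(A(W))$, and $p=p^{A(W)}$. Each $Y_h$ is the demand of $h$ from $S_h$ at the prices $p$. Every price exceeds $-1/(4m)$. The prices outside $S$ exceed $T$ and all of the prices in $S$. For a matching $Y'$, we define
\[
\Delta_h(Y')=p(Y'_h)-p(Y_h).
\]
Lemma~\ref{lem:hospitals} shows that a hospital cannot be kept as well off with a smaller wage bill. Lemma~\ref{lem:doctors} shows that a gain for a doctor forces the total wage bill down. The remaining lemmas combine these two facts.

\begin{lemma}
\label{lem:hospitals}
(1) For a valuation hospital $h$ and any $Z\subseteq X_h$, we have $v_h(Z)-p(Z)\le v_h(Y_h)-p(Y_h)$. (2) For any hospital $h$ and matching $Y'$ with $Y'_h\succeq_h Y_h$, we have $\Delta_h(Y')\ge0$.
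\end{lemma}

\begin{proof}
If $Z\subseteq S$, then (1) holds by the definition of demand. Otherwise $p(Z)>T-1/4>V$, so the left side is negative. The right side is nonnegative, since $h$ could demand $\emptyset$. Claim (2) follows from (1) for a valuation hospital, and from Lemma~\ref{lem:spend} for a choice hospital.
\end{proof}

\begin{lemma}
\label{lem:doctors}
Let $Y'$ be a matching with $y'_d\succeq_d y_d$ for all $d$. Then $\sum_h\Delta_h(Y')<2n\delta$. If $y'_d\succ_d y_d$ for some $d$, then $\sum_h\Delta_h(Y')<0$.
\end{lemma}

\begin{proof}
The sum equals $\sum_d(p_{y'_d}-p_{y_d})$. If $d$ stays in her tier, her term is less than $2\delta$ by (B2). If she moves to a better tier, her term is less than $\ell_d+\delta-s_d$ by (B1), and this is at most $\delta-2n\delta$ by Lemma~\ref{lem:floor}. Both claims follow, since $2(n-1)\delta+\delta-2n\delta<0$.
\end{proof}

\begin{lemma}
\label{lem:improve}
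If $Y'\succeq Y$, then every doctor and every valuation hospital is indifferent between $Y'$ and $Y$, and $Y'$ is weakly stable.
\end{lemma}

\begin{proof}
Write $\Delta_h$ for $\Delta_h(Y')$. By Lemma~\ref{lem:hospitals}(2), every $\Delta_h$ is nonnegative. By Lemma~\ref{lem:doctors}, no doctor gains, and every $\Delta_h$ is less than $1/10$. For a valuation hospital, Lemma~\ref{lem:hospitals}(1) gives $0\le v_h(Y'_h)-v_h(Y_h)\le\Delta_h$. Since values are integers, $v_h(Y'_h)=v_h(Y_h)$.

We turn to weak stability. Since $(\varnothing_d,\ell_d)$ is safe, $y'_d\succeq_d y_d\succeq_d\varnothing_d$. Let $B\subseteq X_h$ consist of contracts that their doctors strictly prefer to their contracts in $Y'$. By (B1), $B\subseteq S$ and all prices in $B$ are negative. We consider two cases.

Case 1: $h$ is a choice hospital. Since $Y_h\in C_h(S_h)$ and $Y'_h\trianglerighteq Y_h$, Lemma~\ref{lem:transfer} gives $Y'_h\in C_h(Y'_h\cup B)$.

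Case 2: $h$ is a valuation hospital. Let $Z\subseteq Y'_h\cup B$. Then $p(Z\setminus Y'_h)\le0$ and $p(Y'_h\setminus Z)\ge-1/4$. By Lemma~\ref{lem:hospitals}(1),
\[
v_h(Z)\le v_h(Y_h)+p(Z)-p(Y_h)=v_h(Y'_h)+\Delta_h+p(Z)-p(Y'_h)<v_h(Y'_h)+1 .
\]
Hence $v_h(Z)\le v_h(Y'_h)$, and again $Y'_h\in C_h(Y'_h\cup B)$.
\end{proof}

\begin{lemma}
\label{lem:sum}
Assume that every hospital other than $h_0$ is a valuation hospital, and let $Y'$ be a matching with $y'_d\succeq_d y_d$ for all $d$. Then $\sum_{h\ne h_0}v_h(Y'_h)\le\sum_{h\ne h_0}v_h(Y_h)$, and the inequality is strict if some doctor gains.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hospitals}(2), $\Delta_{h_0}(Y')\ge0$. So by Lemma~\ref{lem:hospitals}(1), the left side minus the right side is at most $\sum_h\Delta_h(Y')$. Apply Lemma~\ref{lem:doctors} and integrality.
\end{proof}

\begin{theorem}
\label{thm:main}
Consider MCW instances in which each hospital has an HM choice correspondence or a GS valuation. Algorithm~\ref{alg:main} is group strategyproof, and its output $Y$ is weakly stable. Every matching $Y'\succeq Y$ is weakly stable and leaves all doctors and all valuation hospitals indifferent. In particular, if every hospital other than $h_0$ is a valuation hospital, then $Y$ is Pareto-stable.
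\end{theorem}

\begin{proof}
Lemma~\ref{lem:improve}, applied to $Y$ itself and to each $Y'\succeq Y$, gives every claim except the first. For the first, note that the offers and the function $c$ do not depend on the reports. A misreport replaces one list by another. If a doctor obtains a strictly better contract, then her new offer precedes her old one on her true standard list. By Lemmas~\ref{lem:extend} and~\ref{lem:da}(2), this cannot happen to all members of a misreporting coalition.
\end{proof}

There are $O(n^2m^2(V+1))$ offers, and each step of DA needs one demand computation. The demand of an HM correspondence can be computed in polynomial time from a test for membership in $C_h(S)$~\cite{BIK}. So if all hospitals are choice hospitals, Algorithm~\ref{alg:main} runs in polynomial time.

\subsection{Further Discussion}

We can follow Algorithm~\ref{alg:main} by Pareto improvements until none is left. Since $\succeq$ is a preorder on a finite set, this process ends. Call a report \emph{tie-faithful} if any two contracts that it ties are tied in the doctor's true preference. A tie-faithful report may still reorder tiers and split them. For example, every report is tie-faithful if the tiers are public and only their order is private.

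\begin{corollary}
\label{cor:ties}
Algorithm~\ref{alg:main} followed by Pareto improvements returns a Pareto-stable matching. No coalition of doctors can all gain by submitting tie-faithful reports.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the improvements preserve weak stability and keep each doctor within a reported tier. Under a tie-faithful report they do not change her true welfare.
\end{proof}

This argument does not cover a doctor who declares a false tie in the hope of being moved within it. We do not know whether, for all HM correspondences, some Pareto-stable mechanism is immune to such reports as well.

A choice hospital may have a complete preference that is finer than $\trianglerighteq$. Theorem~\ref{thm:converse} below shows that Pareto-stability with respect to such preferences is unattainable in general. We can nevertheless exclude every cycle or chain of single replacements that benefits a doctor, without knowing the preferences.

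\begin{corollary}
\label{cor:swap}
Give each choice hospital any weak order over sets that induces its correspondence. Let $Y'$ be a matching that all doctors and hospitals weakly prefer to $Y$, in which each choice hospital other than $h_0$ gains at most one contract and loses at most one. Then no doctor strictly prefers $Y'$ to $Y$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:hospitals} and~\ref{lem:doctors}, it suffices to show that $\Delta_h(Y')\ge0$ for each choice hospital $h\ne h_0$. If $h$ gains a contract outside $S$, its price is positive and exceeds that of the contract lost. Otherwise $Y'_h\subseteq S_h$. Then $Y'_h\in C_h(S_h)$, and $Y_h$ is the cheapest member of $C_h(S_h)$.
\end{proof}

Finally, we consider responsive hospitals. Such a hospital has a capacity and a weak order on its contracts together with the empty seat. A preorder on the sets within capacity is \emph{responsive} if it ranks the addition, removal, or replacement of one contract exactly as that weak order does. The result of~\cite{DLP1} is stated for the minimal responsive preorder, and that of~\cite{KS} applies to preorders that extend to an order with a GS representation. Neither restriction is needed.

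Number the hospitals $h_1,h_2,\dots$. Let $\psi_i$ be an integer utility that represents the weak order of $h_i$ and gives the empty seat utility $0$. Let $\Psi\ge1$ bound the absolute values of all these utilities, and let $M=2\Psi+1$. Give $h_i$ the valuation $M^i\sum_{x\in Z}\psi_i(x)$ for sets $Z$ within capacity, and $-\infty$ for larger sets. This valuation is GS, and from any available set it selects exactly the sets that are best under responsiveness.

\begin{corollary}
\label{cor:responsive}
With these valuations, the output $Y$ is Pareto-stable for every profile of responsive preorders.
\end{corollary}

\begin{proof}
Only Pareto-optimality needs proof. Fix such a profile, and let $Y'$ be a matching within capacities that everyone weakly prefers to $Y$. For each doctor whose contract changes, draw an arc from her old hospital to her new one. Decompose this multigraph into simple cycles and simple paths, where each path leads from a hospital that shrinks to one that grows. Applying any single piece $K$ to $Y$ respects the capacities and harms no doctor.

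Within $K$, hospital $h_i$ gains at most one contract and loses at most one. Let $g_{i,K}$ be the resulting change in its total utility $\psi_i$, so that $|g_{i,K}|\le2\Psi$. By Lemma~\ref{lem:sum}, $\sum_iM^ig_{i,K}\le0$.

We show by downward induction on $i$ that $g_{i,K}=0$ for all $K$. Assume that this holds for all larger indices. Since $\sum_{j<i}2\Psi M^j<M^i$, we get $g_{i,K}\le0$ for all $K$. Thus $Y'_{h_i}$ arises from $Y_{h_i}$ by a sequence of single changes, none of which helps $h_i$. Since $h_i$ weakly prefers $Y'$, none of them hurts it either.

So every hospital is indifferent, and the total value is unchanged. By Lemma~\ref{lem:sum}, every doctor is indifferent as well.
\end{proof}

These valuations are exponentially large. The proof uses only Lemma~\ref{lem:sum}, however, and the analogous property is established in~\cite{DLP1}. So in markets without contracts, their polynomial-time algorithm has the same guarantee when it is given these utilities.

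\section{Necessity of Gross Substitutes}
\label{sec:converse}

In this section all hospitals other than $h_0$ are valuation hospitals, and the valuations need not be GS. We allow rational values, since multiplying a valuation by a positive integer changes neither the order that it represents nor whether it is GS.

A valuation is \emph{monotone} if adding a contract never lowers the value. A \emph{seat} is a valuation that gives arbitrary values to single contracts and the value $-\infty$ to larger sets. Let $\mathcal V$ be a class of monotone valuations. A \emph{$\mathcal V$-market} is an MCW instance in which the valuation of each hospital is a sum of seats and copies of members of $\mathcal V$, defined on disjoint sets of contracts.

\begin{lemma}
\label{lem:empty}
If a monotone valuation $v$ on $E$ is not GS, then some $\{v\}$-market with two hospitals has no Pareto-stable matching.
\end{lemma}

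\begin{proof}
Scale $v$ so that it is integral. Some $D_p$ is not substitutable. Hence there are a generic rational vector $p$, a set $R\subseteq E$, and elements $a\in E\setminus R$ and $b\in R$ such that
\[
b\in D_p(R+a)\qquad\text{and}\qquad b\notin D_p(R).
\]
Let $Z^*=D_p(R)$. Choose a rational $\gamma>0$ such that $v(Z^*)-p(Z^*)>v(Z)-p(Z)+2\gamma$ for every other $Z\subseteq R$.

Hospital $h$ has the contracts of $E$, valued by $v$, and the following seats. For each $e\in R+a$ there is a seat with a contract $\bar e$ of value $p_e$. The seat of $\bar b$ has a second contract $x$, of value $\gamma$. One more seat has a single contract $y$, of value $-\gamma$. Hospital $g$ has one seat, with a contract $u$ of value $2$ and a contract $w$ of value $1$. The doctors rank their contracts as follows, where braces denote ties:
\[
\begin{array}{ll}
d_e\ \ (e\in R): & \{e,\bar e\}\succ\varnothing,\\
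d_a: & w\succ\{a,\bar a\}\succ\varnothing,\\
d^*: & \{x,y\}\succ u\succ\varnothing.
\end{array}
\]
Each remaining element of $E$ belongs to a doctor who prefers to be unmatched.

Assume that $Y$ is Pareto-stable, and let $Z=Y\cap E\subseteq R+a$. Each $d_e$ with $e\in R+a$ is matched, since otherwise giving her $e$ would help her and, by monotonicity, would not hurt $h$. Doctor $d^*$ is matched, since otherwise $u$ would block. She does not hold $y$, since $h$ would drop it. Two cases remain.

Case 1: $d^*$ holds $u$. Then $d_a$ holds $a$ or $\bar a$, and the value of $h$ is $v(Z)-p(Z)+p(R+a)$. Moving doctors within their ties can turn $Z$ into any subset of $R+a$. Pareto-optimality therefore gives $Z=D_p(R+a)$, so $b\in Z$ and the seat of $\bar b$ is vacant. Now $x$ blocks, a contradiction.

Case 2: $d^*$ holds $x$. Then $d_a$ holds $w$, since otherwise $w$ would block. The seat of $\bar b$ is occupied, so $b\in Z\subseteq R$ and $Z\ne Z^*$. The value of $h$ is $v(Z)-p(Z)+p(R)+\gamma$. Move $d^*$ to $y$, and move the doctors $d_e$ within their ties so that $Z$ becomes $Z^*$. The value of $h$ becomes $v(Z^*)-p(Z^*)+p(R)-\gamma$, which is larger, and no one else is affected. This contradicts Pareto-optimality.
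\end{proof}

\begin{theorem}
\label{thm:converse}
For a class $\mathcal V$ of monotone valuations, the following are equivalent: (1) every member of $\mathcal V$ is GS; (2) there is a group strategyproof Pareto-stable mechanism for $\mathcal V$-markets; (3) every $\mathcal V$-market has a Pareto-stable matching.
\end{theorem}

\begin{proof}
Seats are GS, and so are sums of GS valuations on disjoint sets. Thus (1) implies (2) by Theorem~\ref{thm:main}. Clearly (2) implies (3), and (3) implies (1) by Lemma~\ref{lem:empty}.
\end{proof}

If $v$ is strictly increasing, then hospital $h$ in Lemma~\ref{lem:empty} chooses every available contract of $E$, and its correspondence is HM. The obstruction then lies entirely in comparisons that its choices do not reveal. We also point out that the improvement in Case 2 uses a contract of negative value. As in~\cite{DLP1,KS}, Pareto-optimality here is relative to all matchings, and the proof depends on this convention.

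\begin{thebibliography}{99}

\bibitem{BIK} K.~Bando, K.~Imamura, and Y.~Kawase. Properties of path-independent choice correspondences and their applications to efficient and stable matchings. arXiv:2502.09265, 2025.

\bibitem{Bla} C.~Blair. The lattice structure of the set of stable matchings with multiple partners. \emph{Mathematics of Operations Research}, 13:619--628, 1988.

\bibitem{DLP1} N.~O. Domani\c{c}, C.-K. Lam, and C.~G. Plaxton. Strategyproof Pareto-stable mechanisms for two-sided matching with indifferences. arXiv:1703.10598, 2017.

\bibitem{DLP2} N.~O. Domani\c{c}, C.-K. Lam, and C.~G. Plaxton. Group strategyproof Pareto-stable marriage with indifferences via the generalized assignment game. arXiv:1707.01496, 2017.

\bibitem{Dre} J.~H. Dr\`eze. Existence of an exchange equilibrium under price rigidities. \emph{International Economic Review}, 16:301--320, 1975.

\bibitem{DF} L.~E. Dubins and D.~A. Freedman. Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly}, 88:485--494, 1981.

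\bibitem{EE08} A.~Erdil and H.~Ergin. What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review}, 98:669--689, 2008.

\bibitem{EE17} A.~Erdil and H.~Ergin. Two-sided matching with indifferences. \emph{Journal of Economic Theory}, 171:268--292, 2017.

\bibitem{GS} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69:9--15, 1962.

\bibitem{GSo} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics}, 11:223--232, 1985.

\bibitem{HK08} J.~W. Hatfield and F.~Kojima. Matching with contracts: Comment. \emph{American Economic Review}, 98:1189--1194, 2008.

\bibitem{HK09} J.~W. Hatfield and F.~Kojima. Group incentive compatibility for matching with contracts. \emph{Games and Economic Behavior}, 67:745--749, 2009.

\bibitem{HKom} J.~W. Hatfield and S.~D. Kominers. Matching in networks with bilateral contracts. \emph{American Economic Journal: Microeconomics}, 4:176--208, 2012.

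\bibitem{HM} J.~W. Hatfield and P.~R. Milgrom. Matching with contracts. \emph{American Economic Review}, 95:913--935, 2005.

\bibitem{KS} Y.~Kawase and R.~Sato. A weakly group strategy-proof and Pareto-stable matching mechanism with two-sided indifferences under gross substitutes. arXiv:2610.30807, 2026.

\bibitem{KC} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50:1483--1504, 1982.

\bibitem{Kir} Z.~Kir\'aly. Better and simpler approximation algorithms for the stable marriage problem. \emph{Algorithmica}, 60:3--20, 2011.

\bibitem{Mur} K.~Murota. Discrete convex analysis: A tool for economics and game theory. \emph{Journal of Mechanism and Institution Design}, 1:151--273, 2016.

\bibitem{MY} K.~Murota and Y.~Yokoi. On the lattice structure of stable allocations in a two-sided discrete-concave market. \emph{Mathematics of Operations Research}, 40:460--473, 2015.

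\bibitem{RGP} H.~Reijnierse, A.~van Gellekom, and J.~A.~M. Potters. Verifying gross substitutability. \emph{Economic Theory}, 20:767--776, 2002.

\bibitem{Sot} M.~Sotomayor. The Pareto-stability concept is a natural solution concept for discrete matching markets with indifferences. \emph{International Journal of Game Theory}, 40:631--644, 2011.

\end{thebibliography}

\appendix

\section{An HM Choice Function without a GS Valuation}
\label{app:example}

One might hope to deduce Theorem~\ref{thm:main} for choice hospitals by first finding GS valuations that induce their choices. The following example shows that such valuations need not exist.

A hospital has six candidates: $x_1$ and $x_2$ in one specialty, $y_1$ and $y_2$ in another, and two directors $z_1$ and $z_2$. If no director is available, it hires the available candidate of lowest index in each specialty. If both directors are available, it hires just the two of them. If exactly one director is available, it hires that director and the best available specialist in the director's ranking:
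\[
z_1:\ x_1\succ y_1\succ y_2\succ x_2,\qquad\qquad z_2:\ y_1\succ x_1\succ x_2\succ y_2 .
\]
Both rankings put $x_1$ above $x_2$ and $y_1$ above $y_2$. So a rejected candidate stays rejected as the available set grows, and the number of hires never falls. The choice function is therefore HM.

Assume that a GS valuation $v$ induces it. For any three elements $a,b,e$, the maximum of
\[
v(\{a,e\})+v(\{b\}),\qquad v(\{b,e\})+v(\{a\}),\qquad v(\{a,b\})+v(\{e\})
\]
is attained at least twice~\cite{RGP,Mur}. Take $a=x_1$, $b=x_2$, and $e=z_i$. The choices give $v(\{x_1,x_2\})<v(\{x_1\})$ and $v(\{z_i\})<v(\{x_2,z_i\})$, so the third number is smaller than the second. Hence the first two are equal, and $v(\{x_1,z_i\})-v(\{x_2,z_i\})$ does not depend on $i$. The same holds for $y_1$ and $y_2$. Consequently
\[
\bigl[v(\{x_1,z_i\})-v(\{y_1,z_i\})\bigr]+\bigl[v(\{y_2,z_i\})-v(\{x_2,z_i\})\bigr]
\]
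does not depend on $i$. But both brackets are positive for $i=1$ and negative for $i=2$, a contradiction.

\end{document}
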